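\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Flat}{\mathrm{Flat}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pr}{\mathrm{pr}}
\renewcommand{\Re}{\mathrm{Re}}

\title{Universality and undecidability for spaces of flat connections over surfaces}
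\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of determining the components of $\Hom(\pi_g,G)$, where $\pi_g$ is the fundamental group of a closed oriented surface of genus $g$ and $G$ is a connected Lie group. For every $g\geq 2$ we show that it has no algorithmic solution, and that the values of a characteristic number on flat bundles can form any recursively enumerable symmetric set containing zero. For the torus and nilpotent $G$, deciding connectedness is equivalent to Hilbert's tenth problem over $\Q$. We also determine exactly which homotopy types occur as components of spaces of commuting pairs in connected nilpotent Lie groups.
\end{abstract}

\section{Introduction}

Let $\Sigma_g$ be the closed oriented surface of genus $g\geq1$, let $\pi_g$ be its fundamental group, and let $G$ be a connected Lie group. The space $\Hom(\pi_g,G)$ parametrizes based flat $G$-bundles over $\Sigma_g$. Two classical problems about it are to decide which bundles admit a flat connection, and to describe its path-connected components. Principal $G$-bundles over $\Sigma_g$ are classified by $H^2(\Sigma_g;\pi_1(G))=\pi_1(G)$, so the first problem asks for the subset
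\[\Flat_g(G)\subset\pi_1(G)\]
of classes of flat bundles. J. Milnor \cite{Milnor} showed that $\Flat_g(\SL_2(\R))=\{e\in\Z: |e|\leq g-1\}$. W. Goldman \cite{Goldman88} found the components for the groups locally isomorphic to $\SL_2(\R)$, and J. Li \cite{Li} showed that for complex semisimple $G$ and $g\geq2$ they correspond to the elements of $\pi_1(G)$. For a linear algebraic group defined over $\Q$ the components can always be counted in principle, by the algorithms of real algebraic geometry \cite{BPR}.

Much less is known for groups which are not linear. Goldman \cite{Goldman81} observed that for the reduced Heisenberg group every bundle over the torus is flat, so that there are infinitely many components. O. Antol\'in Camarena and B. Villarreal \cite{ACV} described $\Hom(\Z^k,G)$ for connected nilpotent $G$ in terms of the Lie bracket. They proved that it is disconnected exactly when a non-trivial element of $\pi_1(G)$ is a bracket, and that for the reduced Heisenberg and unitriangular groups its components are Stiefel manifolds times tori, up to homotopy.

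In this paper we ask whether the two classical problems can be solved for all connected Lie groups. Our first result says that they cannot.

\begin{theorem}\label{thm:undecidable}
Fix $g\geq2$.
\begin{enumerate}
\item For every semialgebraic set $D\subset\R^r$ there is a connected Lie group $G$ with $\pi_1(G)=\Z^{1+r}$ and
\[\Flat_g(G)=\{0\}\cup\{\pm(1,t): t\in D\cap\Z^r\}\,.\]
\item For every recursively enumerable set $S$ of positive integers there are a connected Lie group $G$ and a class $\chi\in H^2(BG;\Z)$ whose values on the flat $G$-bundles over $\Sigma_g$ are exactly $0$ and $\pm s$, $s\in S$.
\item There is no algorithm which decides, given a connected Lie group $G$, whether $\Hom(\pi_g,G)$ is path-connected, or whether every flat $G$-bundle over $\Sigma_g$ is trivial.
\end{enumerate}
\end{theorem}

\noindent The groups in part 3 are quotients $(\widetilde{\SL}_2(\R)\times\widetilde N)/A$, where $\widetilde N$ is simply-connected and 2-step nilpotent and $A$ is discrete and central. They are given by a finite amount of data: rational structure constants for $\widetilde N$, and generators of $A$. Part 2 shows that nothing like Milnor's inequality describes the characteristic numbers of flat bundles in general, even for one group and one surface.

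Our second result concerns the topology of a single component. For compact $G$ the spaces of commuting elements are quite constrained. For instance, the component of the trivial representation has abelian fundamental group \cite{GPS}, and for $k\geq 2$ the torsion primes of its cohomology are those dividing the order of the Weyl group \cite{GH}. In the nilpotent case that component is a torus up to homotopy, but the remaining ones are as complicated as their symmetries allow. We write $T^j$ for the $j$-dimensional torus.

\begin{theorem}\label{thm:homotopy}
Let $K$ be a finite connected complex and $P\to K$ a principal $\U(1)$-bundle.
\begin{enumerate}
\item For every $g\geq1$ there is a connected 2-step nilpotent Lie group $G$ with $\pi_1(G)=\Z$ such that, for each $e\neq0$, the representations of class $e$ form exactly two components of $\Hom(\pi_g,G)$, both homotopy equivalent to
\[(P\times_{\U(1)}\U(g))\times T^{2g}\,.\]
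In particular, $P\times T^2$ is the homotopy type of a component of $\Hom(\Z^2,G)$.
\item Conversely, if $G$ is any connected nilpotent Lie group, then every component of $\Hom(\Z^2,G)$ which does not contain the trivial representation is homotopy equivalent to $P\times T^2$ for some $K$ and $P$ as above.
\item For every $k\geq3$ there is a connected 2-step nilpotent Lie group $G$ such that $\Hom(\Z^k,G)$ has a component homotopy equivalent to $K\times T^{3k}$.
\end{enumerate}
\end{theorem}

\noindent Thus $\Gamma\times\Z^3$ is the fundamental group of a component of a space of commuting pairs, for every finitely presented group $\Gamma$. Theorem \ref{thm:homotopy} is a universality theorem in the sense of N. Mn\"ev \cite{Mnev}. For representation spaces such theorems go back to M. Kapovich and J. Millson \cite{KM}, who fix the Lie group and vary the discrete group. Here the discrete group is fixed, and may be as small as $\Z^2$.

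For nilpotent groups we can also say exactly which sets of classes are flat. By a \emph{cone} we mean a non-empty subset of $\R^m$ which is closed under multiplication by all real numbers.

\begin{theorem}\label{thm:nilpotent}
Let $g,m\geq1$ and $k\geq2$.
\begin{enumerate}
\item A subset of $\Z^m$ equals $\Flat_g(G)$, for some connected nilpotent Lie group $G$ of class at most two with $\pi_1(G)=\Z^m$, if and only if it is the set of integer points of a semialgebraic cone. If $g=1$, no other sets arise from groups of higher class.
\item Deciding whether $\Hom(\Z^k,G)$ is disconnected, for a connected nilpotent Lie group $G$ given by rational data, is many-one equivalent to deciding whether a polynomial with rational coefficients has a rational zero.
\end{enumerate}
\end{theorem}

\noindent Part 2 is an equivalence with Hilbert's tenth problem over $\Q$; we do not prove here that this problem is undecidable. An unconditional undecidability statement for the torus is given in Corollary \ref{cor:pi1}.

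Our approach is to write an arbitrary system of polynomial equations as the equation $\sum_i[x_i,y_i]=\beta$ in a 2-step nilpotent Lie algebra. A sum of $g$ decomposable bivectors has rank at most $2g$, and we use this bound to force a Hermitian matrix to have rank one. Linear conditions on that matrix then become quadratic equations. The resulting sets of classes are invariant under scaling, which is why rational points appear in Theorem \ref{thm:nilpotent}. In genus at least two we fix the scale with Milnor's inequality, and obtain integer points. Encoding quadratic equations by commutators is a known device for discrete nilpotent groups; see the work of V. Roman'kov \cite{Romankov}, where the rational version of Hilbert's problem also appears, and of M. Duchin, H. Liang and M. Shapiro \cite{DLS}. In our setting the unknowns are real, and integrality comes only from $\pi_1(G)$.

\section{Flat connections with nilpotent structure group}

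We begin by translating the equations which define our spaces to the Lie algebra. For commuting tuples this translation is due to Antol\'in Camarena and Villarreal \cite[Section 2]{ACV}; we include a short proof.

\subsection{The class of a representation}

Let $G$ be a connected Lie group with universal cover $\widetilde G$, and regard $\pi_1(G)$ as a discrete central subgroup of $\widetilde G$. We write $[a,b]=aba^{-1}b^{-1}$ for group commutators. Given $\rho\in\Hom(\pi_g,G)$, choose lifts $a_i,b_i\in\widetilde G$ of the images of the standard generators. The element
\[o(\rho)=\prod_{i=1}^g[a_i,b_i]\in\pi_1(G)\]
does not depend on the lifts and is locally constant in $\rho$. Up to a choice of orientation, it is the class of the bundle defined by $\rho$ (see \cite{Milnor,Goldman88}). Let $\Hom(\pi_g,G)_\beta=o^{-1}(\beta)$. Since $\widetilde G^{2g}\to G^{2g}$ is a covering map, we have a homeomorphism
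\begin{equation}\label{eq:lift}
\Hom(\pi_g,G)_\beta\cong\Big\{(a_i,b_i)\in\widetilde G^{2g}:\prod_i[a_i,b_i]=\beta\Big\}\Big/\pi_1(G)^{2g}\,,
\end{equation}
and $\Flat_g(G)$ is the set of $\beta$ for which this space is non-empty.

In the same way, the commutators of lifts of a commuting $k$-tuple form an antisymmetric matrix $\beta=(\beta_{ij})$ with entries in $\pi_1(G)$. The tuples with a given matrix form an open and closed subspace $\Hom(\Z^k,G)_\beta$.

\subsection{Reduction to the Lie algebra}

Suppose now that $G$ is nilpotent, with Lie algebra $\g$. Then $\exp\colon\g\to\widetilde G$ is a diffeomorphism which identifies the center of $\g$ with the center of $\widetilde G$ (see \cite[Section 2]{ACV}). Hence $\pi_1(G)$ is a discrete subgroup $A\cong\Z^m$ of the center of $\g$. Let $\fa$ be its real span, and choose a linear complement $V$ of $\fa$ in $\g$. We say that $G$ is \emph{given by rational data} if we are given rational structure constants of $\g$ in a basis whose first $m$ vectors generate $A$.

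\begin{lemma}\label{lem:linear}
There is a homeomorphism
\[\Hom(\Z^k,G)_\beta\cong\{(x_i)\in V^k:[x_i,x_j]=\beta_{ij}\text{ for all }i,j\}\times T^{km}\,.\]
If $G$ has class at most two, or if $g=1$, there is a homeomorphism
\[\Hom(\pi_g,G)_\beta\cong\Big\{(x_i,y_i)\in V^{2g}:\sum_i[x_i,y_i]=\beta\Big\}\times T^{2gm}\,.\]
For $\beta=0$ the first factor is contractible in both cases.
\end{lemma}

\begin{proof}
Let $x,y\in\g$ and let $\alpha$ be central. The equation $[\exp x,\exp y]=\exp\alpha$ says that $\exp(e^{\ad x}y)=\exp(\alpha+y)$, that is, $(e^{\ad x}-1)y=\alpha$. Write $e^t-1=t\,u(t)$. The operator $u(\ad x)$ is unipotent and fixes $\alpha$, so the equation is equivalent to $[x,y]=\alpha$. If $G$ has class at most two, all brackets are central, and it follows that $\prod_i[\exp x_i,\exp y_i]=\exp\sum_i[x_i,y_i]$.

Brackets depend only on the components in $V$, and multiplication by $\exp\alpha$, for $\alpha\in A$, translates the component in $\fa$ by $\alpha$. Both homeomorphisms now follow from (\ref{eq:lift}) and its analogue for $\Z^k$, because $\fa/A\cong T^m$. When $\beta=0$ the equations are homogeneous, so scaling contracts their solution set.
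\end{proof}

\subsection{The circle action on commuting pairs}

The following is part 2 of Theorem \ref{thm:homotopy}.

\begin{proposition}\label{prop:converse}
Let $G$ be a connected nilpotent Lie group. A component of $\Hom(\Z^2,G)$ which does not contain the trivial representation is homotopy equivalent to $P\times T^2$, where $P$ is a principal $\U(1)$-bundle over a finite connected complex.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:linear}, such a component has the form $F_0\times T^{2m}$, where $F_0$ is a component of
\[F=\{x+iy\in V\otimes\C:[x,y]=\beta\}\]
for some $\beta\neq0$. In particular $m\geq1$. Multiplication by $\U(1)$ acts on $(x,y)$ by rotations, so it preserves $[x,y]$. As $0\notin F$, the map $F\to F/\U(1)$ is a principal bundle.

Choose a basis of $V$. The proper map $z\mapsto zz^*$ identifies $F/\U(1)$ with a semialgebraic set of Hermitian matrices. Each component of a semialgebraic set has the homotopy type of a finite complex \cite[Sections 9.2 and 9.3]{BCR}. Hence $F_0$ is homotopy equivalent to a principal $\U(1)$-bundle $P_0$ over a finite connected complex, and we take $P=P_0\times T^{2m-2}$.
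\end{proof}

\section{Nilpotent Lie groups from Hermitian equations}

Let $\Herm_N$ be the real vector space of Hermitian $N\times N$ matrices. Its rational points are the matrices with entries in $\Q(i)$. Throughout this section we fix the genus $g\geq1$.

\subsection{The groups $G_L$}

Consider a real linear map
\[L=(L',L'')\colon\Herm_N\to\R^m\oplus\R^s\,.\]
For $\beta\in\R^m$ it defines a system of Hermitian equations, with solution set
\[S_\beta=\{u\in\C^N: L'(uu^*)=\beta,\ L''(uu^*)=0\}\,.\]
The group $\U(1)$ acts on $S_\beta$ by scalars, freely if $\beta\neq0$.

Let $W=\C^g\otimes\C^N$, regarded as a real vector space with inner product $\Re\langle\,,\rangle$. We denote multiplication by $i$ by $J$, on both $W$ and $\C^g$, and real transposes by ${}^T$. For $x,y\in W$ we put
\[x\wedge y=yx^T-xy^T\in\so(W)\,.\]
There is an injective linear map
\[\iota\colon\Herm_N\to\so(W),\qquad\iota(H)=J(I_g\otimes H)\,.\]
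Let $Q$ be the orthogonal complement of its image, and let $p\colon\so(W)\to\Herm_N$ be the linear map with kernel $Q$ such that $p\iota$ is the identity. We define a Lie algebra
\[\g_L=W\oplus Q\oplus\R^m\oplus\R^s\]
by declaring the last three summands central and setting, for $x,y\in W$,
\[[x,y]=\big(0,\ x\wedge y-\iota p(x\wedge y),\ L'p(x\wedge y),\ L''p(x\wedge y)\big)\,.\]
Let $G_L$ be the quotient of the simply-connected group of $\g_L$ by $\exp(\Z^m)$. It is a connected nilpotent Lie group of class at most two, with $\pi_1(G_L)=\Z^m$. If $L$ is rational, then $G_L$ is given by rational data which can be computed from $L$.

\begin{proposition}\label{prop:GL}
There is an integer $d$ such that, for every non-zero $\beta\in\Z^m$, we have a homeomorphism
\[\Hom(\pi_g,G_L)_\beta\cong\big((S_\beta\sqcup S_{-\beta})\times_{\U(1)}\U(g)\big)\times\R^d\times T^{2gm}\,.\]
\end{proposition}

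\begin{proof}
We apply Lemma \ref{lem:linear} with $V=W\oplus Q\oplus\R^s$. The components in $Q\oplus\R^s$ are unconstrained and contribute a Euclidean factor. It remains to describe
\[F_\beta=\Big\{(x_i,y_i)\in W^{2g}:\sum_i[x_i,y_i]=\beta\Big\}\,.\]
Identify a tuple with the real linear map $\phi\colon\C^g\to W$ given by $\phi(e_i)=x_i$ and $\phi(Je_i)=y_i$. On $\C^g$ we have $\sum_ie_i\wedge Je_i=J$, and therefore $\sum_ix_i\wedge y_i=\phi J\phi^T$. By the definition of the bracket, $\phi\in F_\beta$ if and only if
\begin{equation}\label{eq:rank}
\phi J\phi^T=\iota(H)\quad\text{for some }H\in\Herm_N\text{ with }L(H)=(\beta,0)\,.
\end{equation}
The left hand side has real rank at most $2g$, while $\iota(H)$ has real rank $2g\cdot\mathrm{rank}(H)$. Also $H\neq0$, since $\beta\neq0$. Hence $H=\pm uu^*$ for some $u\neq0$. The sign is that of the trace of $H=p(\phi J\phi^T)$, so it splits $F_\beta$ into open and closed subsets $F_\beta^+$ and $F_\beta^-$. Complex conjugation $\kappa$ on $\C^g$ satisfies $\kappa J\kappa^T=-J$. Thus $\phi\mapsto\phi\kappa$ is a homeomorphism $F_\beta^-\cong F_{-\beta}^+$, and we only need to describe $F_\beta^+$.

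For $u\in S_\beta$ let $\phi_u(v)=v\otimes u$. This map is complex linear and injective, and $\phi_uJ\phi_u^T=\iota(uu^*)$. Suppose that $\phi$ satisfies (\ref{eq:rank}) with $H=uu^*$. The image of $\phi$ contains the image of $\iota(uu^*)$, which is the $2g$-dimensional image of $\phi_u$, so the two images are equal. Then $\phi=\phi_u\gamma$ for a unique real linear map $\gamma$, and (\ref{eq:rank}) says that $\gamma J\gamma^T=J$, that is, $\gamma\in\Sp(2g,\R)$. Since $H$ determines $u$ up to a factor in $\U(1)$, we obtain a continuous bijection
\[S_\beta\times_{\U(1)}\Sp(2g,\R)\to F_\beta^+,\qquad(u,\gamma)\mapsto\phi_u\gamma\,.\]
Its inverse is continuous. Indeed, locally we can choose $u$ continuously in terms of $H$ by rescaling a non-zero column, and then $\gamma=\phi_u^T\phi/|u|^2$. Finally, the polar decomposition $\Sp(2g,\R)\cong\U(g)\times\R^{g(g+1)}$ is equivariant for left multiplication by $\U(1)$, which acts trivially on the second factor.
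\end{proof}

\begin{example}
Take $g=N=m=1$, $s=0$ and $L$ the identity. Then $Q=0$ and $G_L$ is the reduced Heisenberg group. For $e\neq0$, one of $S_e$ and $S_{-e}$ is a circle and the other is empty. We recover Goldman's example \cite{Goldman81}, with one component for each integer.
\end{example}

\subsection{Hermitian form of a polynomial system}

We now show that Hermitian equations are as general as we could ask. We let $\U(1)$ act on $S^{2n-1}\times\R^r$ by scalars on the first factor.

\begin{lemma}\label{lem:normal}
Let $Y\subset S^{2n-1}\times\R^r$ be the set of points $(z,t)$ satisfying finitely many real polynomial equations in $t_1,\dots,t_r$ and the real and imaginary parts of the entries of $zz^*$. Then there are an integer $N$, a linear map $L''\colon\Herm_N\to\R^s$ and linear functionals $\ell_0,\dots,\ell_r$ on $\Herm_N$ with the following properties.
\begin{enumerate}
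\item For all $u\in\C^N$ we have $\ell_0(uu^*)\geq0$. If $\ell_0(uu^*)=0$, then $\ell_a(uu^*)=0$ for every $a$.
\item There is a $\U(1)$-equivariant homeomorphism
\[Y\cong\{u\in\C^N:\ell_0(uu^*)=1,\ L''(uu^*)=0\}\]
under which $t_a=\ell_a(uu^*)$ for $1\leq a\leq r$.
\end{enumerate}
If the equations are rational, then these maps are rational and can be computed from the equations.
\end{lemma}

\begin{proof}
First introduce a new variable $t_a$ for each real coordinate $h_a$ of the matrix $zz^*$. Then introduce further variables, each defined as the product of two earlier ones, until every monomial that occurs is a variable. This does not change $Y$ up to equivariant homeomorphism. We may therefore assume that the variables are $t_1,\dots,t_{r'}$ and that, with $t_0=1$, each equation has one of the forms
\[t_a=h_a(zz^*),\qquad\sum_{a,b}q_{ab}\,t_at_b=0\,.\]

Let $N=n(r'+1)$, write $u=(u_0,\dots,u_{r'})$ with $u_a\in\C^n$, and put $\ell_a(uu^*)=\Re\langle u_0,u_a\rangle$. Then $\ell_0(uu^*)=|u_0|^2$, which gives part 1. Consider the conditions
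\[u_au_0^*=u_0u_a^*\quad(1\leq a\leq r'),\]
together with
\[\Re\langle u_0,u_a\rangle=h_a(u_0u_0^*),\qquad\sum_{a,b}q_{ab}\,\Re\langle u_a,u_b\rangle=0\,,\]
one for each equation of the corresponding form. They are real linear conditions on $uu^*$, and we let $L''$ be the linear map which they define.

Suppose that $|u_0|=1$. Applying the first condition to $u_0$ gives $u_a=cu_0$ with $c=u_a^*u_0=\bar c$. So this condition holds if and only if $u_a=t_au_0$ for a real number $t_a$, which is then $\ell_a(uu^*)$. The other conditions now become the equations of $Y$ for $(u_0,t)$. Thus $(z,t)\mapsto(z,t_1z,\dots,t_{r'}z)$ is the required homeomorphism.
\end{proof}

\section{Homotopy types of the components}

\subsection{Polynomial models of circle bundles}

We need to describe an arbitrary circle bundle by one polynomial inequality.

\begin{lemma}\label{lem:model}
Let $P$ be a principal $\U(1)$-bundle over a finite connected complex $K$. There are integers $n,q$ and a rational polynomial $f$ on $\Herm_n\times\R^{q+1}$ such that
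\[E=\{(z,v)\in S^{2n-1}\times S^q: f(zz^*,v)>0\}\]
is $\U(1)$-equivariantly homotopy equivalent to $P$. If $P$ is trivial, we may take $n=1$.
\end{lemma}

\begin{proof}
Regard $\C P^{n-1}$ as the submanifold of $\Herm_n$ consisting of the matrices $zz^*$ with $|z|=1$. For $q$ large, $K$ is homotopy equivalent to a compact smooth submanifold $\Omega\subset S^q$ of codimension zero. For $n$ large, or for $n=1$ if $P$ is trivial, there is a smooth map $c\colon\Omega\to\C P^{n-1}$ which classifies $P$. Extend it to a smooth map $c\colon S^q\to\Herm_n$. Choose a smooth function $\rho<1$ on $S^q$ which is positive on the interior of $\Omega$, negative outside $\Omega$, and has $0$ as a regular value. On $\C P^{n-1}\times S^q$ define
\[\psi(\lambda,v)=\rho(v)-\|\lambda-c(v)\|^2\,,\]
using the Frobenius norm.

For $v\in\Omega$ we have $\|\lambda-c(v)\|^2=2\sin^2\theta$, where $\theta$ is the angle between the two lines. So $\{\psi>0\}$ is a bundle of open geodesic balls over the interior of $\Omega$, and it deformation retracts onto the graph of $c$. Moreover, $0$ is a regular value of $\psi$. Indeed, a zero has $v\in\Omega$ and $2\sin^2\theta<1$. If $\theta\neq0$, the derivative in $\lambda$ is non-zero, and if $\theta=0$, then $\rho(v)=0$ and $d\psi=d\rho\neq0$.

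By the Weierstrass theorem we can approximate $\psi$ in the $C^1$ topology by a rational polynomial $f$. If the approximation is close enough, then $0$ is a regular value of $(1-\tau)\psi+\tau f$ for all $\tau\in[0,1]$. Hence $\{f>0\}$ is ambient isotopic to $\{\psi>0\}$. The set $E$ is the restriction to $\{f>0\}$ of the bundle $S^{2n-1}\times S^q\to\C P^{n-1}\times S^q$, and the lemma follows.
\end{proof}

\subsection{Representations of surface groups}

\begin{proof}[Proof of Theorem \ref{thm:homotopy}, part 1]
Take $f$ and $E$ as in Lemma \ref{lem:model}, and let
\[Y=\{(z,v,t)\in S^{2n-1}\times\R^{q+1}\times\R:|v|^2=1,\ f(zz^*,v)\,t^2=1\}\,.\]
Solving for $t$ shows that $Y$ is equivariantly homeomorphic to two copies of $E$. Apply Lemma \ref{lem:normal} to $Y$, and put $m=1$ and $L=(\ell_0,L'')$. For $e>0$ we have $S_e=\sqrt e\,S_1\cong Y$, and $S_{-e}$ is empty because $\ell_0(uu^*)\geq0$. By Proposition \ref{prop:GL}, for every $e\neq0$,
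\[\Hom(\pi_g,G_L)_e\cong\big((E\sqcup E)\times_{\U(1)}\U(g)\big)\times\R^d\times T^{2g}\,.\]
Since $E$ is connected and equivariantly homotopy equivalent to $P$, the claim follows.
\end{proof}

\begin{remark}
The group $G_L$ just constructed is given by rational data. Since it is connected, conjugation preserves every component, so the quotient $\Hom(\pi_g,G_L)/G_L$ also has two path-connected components for each $e\neq0$.
\end{remark}

\subsection{Commuting tuples of length at least three}

For three commuting elements the matrix of brackets can be chosen with finite stabilizer in $\mathrm{GL}_3(\R)$, and the circle bundle disappears.

\begin{proof}[Proof of Theorem \ref{thm:homotopy}, part 3]
Lemma \ref{lem:model} with $n=1$ gives a polynomial $f$ such that $\{v\in S^q:f(v)>0\}$ is homotopy equivalent to $K$. So the real algebraic set $\{|v|^2=1,\ f(v)t^2=1\}$ has a component homotopy equivalent to $K$. After adding variables as in Lemma \ref{lem:normal}, it becomes a set $Y\subset\R^r$ defined by a finite family $\mathcal Q$ of equations $\sum_{a,b=0}^rq_{ab}t_at_b=0$, where $t_0=1$ and $q_{ab}=q_{ba}$.

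Let $W=(\R^3)^{r+1}$, with elements $x=(x^0,\dots,x^r)$. We write $\times$ for the cross product and $\odot$ for the product in the symmetric algebra of $\R^3$. Define a 2-step nilpotent Lie algebra
\[\g=W\oplus\R^3\oplus(\mathrm{Sym}^2\R^3)^r\oplus(\R^3)^{\mathcal Q}\]
in which all summands but $W$ are central, and the central components of the bracket of $x,y\in W$ are
\[x^0\times y^0,\qquad\big(x^0\odot y^a-y^0\odot x^a\big)_{1\leq a\leq r},\qquad\Big(\sum_{a,b}q_{ab}\,x^a\times y^b\Big)_{q\in\mathcal Q}\,.\]
Let $G$ be the group with Lie algebra $\g$ whose fundamental group is the standard lattice in the first central summand. Put $\beta_{ij}=e_i\times e_j$ if $i,j\leq3$, and $\beta_{ij}=0$ otherwise. By Lemma \ref{lem:linear},
\[\Hom(\Z^k,G)_\beta\simeq\{(x_i)\in W^k:[x_i,x_j]=\beta_{ij}\}\times T^{3k}\,.\]
Scaling $x_4,\dots,x_k$ to zero deformation retracts the first factor onto the same space for $k=3$, which we now compute.

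The equations $x_i^0\times x_j^0=e_i\times e_j$ say that the matrix $M$ with columns $x_i^0$ has cofactor matrix $I$. Then $(\det M)^2=1$ and $M=(\det M)I$, so $x_i^0=\epsilon e_i$ for a common sign $\epsilon$. The next equations are $e_i\odot x_j^a=e_j\odot x_i^a$. By unique factorization they hold if and only if $x_i^a=\epsilon t_ae_i$, for a real number $t_a$ independent of $i$. The remaining equations then say that $(t_1,\dots,t_r)\in Y$. So the solution set is $\{\pm1\}\times Y$, and it has a component homotopy equivalent to $K$.
\end{proof}

\section{Characteristic classes of flat bundles}

\subsection{Nilpotent structure groups}

We will use that every semialgebraic set is a coordinate projection of a real algebraic set. To see this, write it as a finite union of sets $\{f_0=0,\ f_1>0,\dots,f_j>0\}$. Each of these is the projection of the zero set of $f_0^2+\sum_i(f_it_i^2-1)^2$, and we take the product of these polynomials.

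\begin{proposition}\label{prop:flat}
Let $g\geq1$, let $Y\subset\R^r$ be a real algebraic set, and let $\pr\colon\R^r\to\R^m$ be the projection onto the first $m$ coordinates. There is a connected nilpotent Lie group $N$ of class at most two, with $\pi_1(N)=\Z^m$ and
\[\Flat_g(N)=\{0\}\cup\big(\Z^m\cap\R^\times\cdot\pr(Y)\big)\,.\]
If $Y$ is given by rational equations, then $N$ is given by rational data which can be computed from them.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:normal} to $S^1\times Y$, put $L'=(\ell_1,\dots,\ell_m)$, and let $N=G_L$. Let $\beta\neq0$. If $u\in S_\beta$, then $\lambda=\ell_0(uu^*)$ is positive by part 1 of that lemma, and part 2 applied to $u/\sqrt\lambda$ shows that $\beta\in\lambda\cdot\pr(Y)$. Conversely, if $\beta\in\lambda\cdot\pr(Y)$ with $\lambda>0$, then rescaling a solution given by part 2 produces a point of $S_\beta$. By Proposition \ref{prop:GL}, a non-zero $\beta\in\Z^m$ is flat if and only if $S_\beta\sqcup S_{-\beta}$ is non-empty.
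\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilpotent}, part 1]
Suppose that $G$ has class at most two, or that $g=1$. By Lemma \ref{lem:linear}, $\Flat_g(G)=C\cap A$, where $C$ is the set of elements of $\fa$ of the form $\sum_{i=1}^g[x_i,y_i]$. This set is a cone, as we see by scaling the $x_i$, and it is semialgebraic by the Tarski--Seidenberg theorem. Conversely, given a semialgebraic cone $C$, apply Proposition \ref{prop:flat} to a real algebraic set $Y$ with $\pr(Y)=C$.
\end{proof}

\subsection{Fixing the scale with Milnor's inequality}

Let $g\geq2$, let $H=\widetilde{\SL}_2(\R)$, and let $\tau$ generate the kernel of $H\to\SL_2(\R)$. We need the following two results.
\begin{itemize}
\item The element $\tau^e$ is a product of $g$ commutators in $H$ if and only if $|e|\leq g-1$ (Milnor \cite{Milnor}).
\item The space of representations $\pi_g\to\PSL_2(\R)$ with Euler number zero is connected (Goldman \cite{Goldman88}).
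\end{itemize}
The second result implies that $\Hom(\pi_g,H)$ is path-connected. Indeed, this space is a covering of Goldman's space, which is semialgebraic and hence path-connected. The fiber over the trivial representation is $Z(H)^{2g}$, and it lies in the path-connected subspace $\widetilde{\mathrm{SO}}(2)^{2g}$.

\begin{proposition}\label{prop:coupling}
Let $N$ be a connected nilpotent Lie group of class at most two with $\pi_1(N)=\Z^{1+r}$. Write the elements of this group as $\beta=(\beta_0,\dots,\beta_r)$, and put
\[G=(H\times\widetilde N)/\{(\tau^{(g-1)\beta_0},\exp\beta):\beta\in\Z^{1+r}\}\,.\]
Then $\pi_1(G)=\Z^{1+r}$ and
\[\Flat_g(G)=\{\beta\in\Flat_g(N):|\beta_0|\leq1\}\,.\]
Moreover, $\Hom(\pi_g,G)$ is path-connected if and only if $\Flat_g(G)=\{0\}$.
\end{proposition}

\begin{proof}
We divide the simply-connected group $H\times\widetilde N$ by a discrete central subgroup isomorphic to $\Z^{1+r}$, which gives the fundamental group. By (\ref{eq:lift}), the class $\beta$ is flat if and only if $\tau^{(g-1)\beta_0}$ is a product of $g$ commutators in $H$ and $\exp\beta$ is a product of $g$ commutators in $\widetilde N$. Since $g\geq2$, Milnor's theorem turns the first condition into $|\beta_0|\leq1$. The second one says that $\beta\in\Flat_g(N)$.

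Again by (\ref{eq:lift}), the space $\Hom(\pi_g,G)_0$ is a quotient of $\Hom(\pi_g,H)\times\Hom(\pi_g,\widetilde N)$. We saw that the first factor is path-connected, and the second is contractible by Lemma \ref{lem:linear}. The last assertion follows because $o$ is locally constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
1. Choose a real algebraic set $Y$ with $\pr(Y)=\{1\}\times D\subset\R^{1+r}$. Let $N$ be the group of Proposition \ref{prop:flat}, and let $G$ be the group obtained from it in Proposition \ref{prop:coupling}. A non-zero class $\beta$ is flat for $G$ if and only if $|\beta_0|\leq1$ and $\beta=\lambda(1,t)$ for some $\lambda\neq0$ and $t\in D$. As $\lambda=\beta_0$ is an integer, this says that $\beta=\pm(1,t)$ with $t\in D\cap\Z^r$.

2. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is a polynomial $f\in\Z[t_1,\dots,t_r]$ such that $S$ is the set of first coordinates of the integer zeros of $f$. Apply part 1 with $D=\{f=0\}$. Let $\chi\in H^2(BG;\Z)=\Hom(\pi_1(G),\Z)$ be the coordinate $\beta_1$. Its values on flat bundles are $0$ and $\pm s$ for $s\in S$.

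3. Given $f\in\Z[t_1,\dots,t_r]$, take $Y=\{(1,t):f(t)=0\}$ in part 1. The data defining $G$ can be computed from $f$. By part 1 and Proposition \ref{prop:coupling}, the following are equivalent: $f$ has no integer zero; every flat $G$-bundle over $\Sigma_g$ is trivial; $\Hom(\pi_g,G)$ is path-connected. No algorithm decides the first condition \cite{Mat}.
\end{proof}

\subsection{Decision problems for commuting elements}

For the torus Milnor's inequality allows only the trivial class, so it cannot be used to fix the scale.

\begin{proof}[Proof of Theorem \ref{thm:nilpotent}, part 2]
Let $C\subset\fa=\R^m$ be the cone of those elements of $\fa$ which are brackets. By Lemma \ref{lem:linear}, the space $\Hom(\Z^k,G)_0$ is path-connected, and $\Hom(\Z^k,G)_\beta$ is non-empty for some $\beta\neq0$ if and only if $C$ contains a non-zero point of $\Z^m$. This is the criterion of \cite{ACV}. Since $C$ is a cone, $\Hom(\Z^k,G)$ is disconnected if and only if $C-\{0\}$ has a rational point.

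Given a rational polynomial $f$ in $r$ variables, apply Proposition \ref{prop:flat} with $g=1$, $m=1+r$ and $Y=\{(1,t):f(t)=0\}$. The non-zero flat classes of the resulting group $N$ are the $\beta\in\Z^{1+r}$ such that $\beta_0\neq0$ and $f(\beta_1/\beta_0,\dots,\beta_r/\beta_0)=0$. So $\Hom(\Z^k,N)$ is disconnected if and only if $f$ has a rational zero.

Conversely, suppose that $G$ is given by rational data. By effective quantifier elimination \cite{BPR}, we can compute a description of $C-\{0\}$ as a finite union of sets $\{f_0=0,\ f_1>0,\dots,f_j>0\}$ with rational polynomials $f_i$. By Lagrange's theorem, a rational number $c$ is positive if and only if $c(s_1^2+s_2^2+s_3^2+s_4^2)=1$ has a rational solution. We combine the equations for each set by a sum of squares, and the different sets by a product. This yields one polynomial which has a rational zero if and only if $C-\{0\}$ has a rational point.
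\end{proof}

Beyond connectedness, the topology of commuting pairs is undecidable unconditionally.

\begin{corollary}\label{cor:pi1}
There is no algorithm which decides, for a connected 2-step nilpotent Lie group $G$ given by rational data, whether every component of $\Hom(\Z^2,G)$ has abelian fundamental group.
\end{corollary}

\begin{proof}
Let $\Gamma$ be given by a finite presentation. By Lemma \ref{lem:model} with $n=1$, there are $q$ and a rational polynomial $f$ such that $U_f=\{v\in S^q:f(v)>0\}$ is connected with fundamental group $\Gamma$. Such a pair can be found by a search. Indeed, semialgebraic sets can be triangulated effectively \cite[Chapter 5]{BPR}, so we can test whether $U_f$ is connected and compute a presentation of $\pi_1(U_f)$. We do this for all pairs $(q,f)$ in turn, and search in parallel for Tietze transformations to the given presentation.

From $f$ we compute the group $G_L$ in the proof of Theorem \ref{thm:homotopy}, part 1, with $g=1$. The component of the trivial representation in $\Hom(\Z^2,G_L)$ is homotopy equivalent to $T^2$, and all the others are homotopy equivalent to $U_f\times T^3$. So all their fundamental groups are abelian if and only if $\Gamma$ is abelian. By the Adian--Rabin theorem \cite{Rabin}, this cannot be decided from a presentation.
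\end{proof}

\begin{thebibliography}{99}

\bibitem{ACV} O. Antol\'in Camarena and B. Villarreal. Topological components of spaces of commuting elements in connected nilpotent Lie groups. arXiv preprint, May 2024.

\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}, second edition. Springer, Berlin, 2006.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, Berlin, 1998.

\bibitem{DLS} M. Duchin, H. Liang and M. Shapiro. Equations in nilpotent groups. \emph{Proc. Amer. Math. Soc.} \textbf{143} (2015), 4723--4731.

\bibitem{Goldman81} W. M. Goldman. Flat bundles with solvable holonomy II: Obstruction theory. \emph{Proc. Amer. Math. Soc.} \textbf{83} (1981), 175--178.

\bibitem{Goldman88} W. M. Goldman. Topological components of spaces of representations. \emph{Invent. Math.} \textbf{93} (1988), 557--607.

\bibitem{GPS} J. M. G\'omez, A. Pettet and J. Souto. On the fundamental group of $\Hom(\Z^k,G)$. \emph{Math. Z.} \textbf{271} (2012), 33--44.

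\bibitem{GH} S. Gritschacher and C. Hone. Torsion primes for spaces of commuting elements in Lie groups. arXiv:2608.21191, 2026.

\bibitem{KM} M. Kapovich and J. Millson. On representation varieties of Artin groups, projective arrangements and the fundamental groups of smooth complex algebraic varieties. \emph{Publ. Math. IH\'ES} \textbf{88} (1998), 5--95.

\bibitem{Li} J. Li. The space of surface group representations. \emph{Manuscripta Math.} \textbf{78} (1993), 223--243.

\bibitem{Mat} Yu. V. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, Cambridge, MA, 1993.

\bibitem{Milnor} J. Milnor. On the existence of a connection with curvature zero. \emph{Comment. Math. Helv.} \textbf{32} (1958), 215--223.

\bibitem{Mnev} N. E. Mn\"ev. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. \emph{Topology and Geometry, Rohlin Seminar}, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 527--543.

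\bibitem{Rabin} M. O. Rabin. Recursive unsolvability of group theoretic problems. \emph{Ann. of Math.} \textbf{67} (1958), 172--194.

\bibitem{Romankov} V. A. Roman'kov. Universal theory of nilpotent groups. \emph{Math. Notes} \textbf{25} (1979), 253--258.

\end{thebibliography}
\end{document}
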